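\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\Id}{Id}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\ph}{\varphi}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calv}{{\mathcal V}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title[Siebert's formula]{Presentations of the cotangent complex and
  Siebert's formula for virtual fundamental classes}
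\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this note is to give a short proof of Siebert's formula
\cite[Thm.~4.6]{si}, including the construction of the cone on which
it rests \cite[Thm.~3.3]{si}. The formula computes the virtual
fundamental class of a projective scheme $X$ from Fulton's canonical
class $c_F(X)$ and the $K$-theory class of the obstruction theory.
See \cite{bcm} and \cite[App.~C]{pt} for background and applications.

The input is a morphism $\ph:[\calf^{-1}\to\calf^0]\to\call$ to the
truncated cotangent complex. Let $F_i$ be the vector bundle dual to
$\calf^{-i}$. Following an idea of Li and Tian \cite{lt}, the virtual
class $[X,\ph]$ is the intersection of a cone $C(\ph)\subset F_1$ with
the zero section. One therefore has to construct this cone, and then
compare its Segre class with that of the normal cone $C_{X|M}$ of $X$
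in a smooth scheme $M$.

In both \cite{bf} and \cite{si} the cone arises as a quotient, locally
of the form $(F_0\oplus C_{X|M})/T_M$. Behrend and Fantechi glue these
quotients by means of cone stacks. Siebert instead develops a
push-forward of cones. He proves that it is homotopy invariant,
functorial and invertible for quasi-isomorphisms, and then extends it
to the derived category.

For the comparison of Segre classes the quotient description has to be
made global. The shortest version I know is the one used by Thomas
\cite[proof of Thm.~4.2]{th}, following \cite[Prop.~4.4]{si}. One
replaces $\calf^\bullet$ by a quasi-isomorphic complex of vector
bundles for which there is an exact sequence
$0\to T_M|_X\to F_0\oplus C_{X|M}\to C(\ph)\to 0$. This presupposes one
of the two constructions above, enough vector bundles on $X$, and the
invariance of the virtual class under the replacement.

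The proof below forms no quotients and makes no replacement. The idea
is to forget $\calf^{-1}$. Any morphism $\calv\to\call$ from a locally
free sheaf that is onto in $H^0$ determines a cone, which locally is
just a \emph{preimage} of a normal cone. Both $\calf^0$ and
$\Omega_M|_X$ come with such a morphism, and any two are compared by
taking their \emph{direct sum}. This is the content of Section~2. In
Section~3 we check that the cone of $\calf^0\to\call$ is $C(\ph)$, and
in Section~4 we read off the formula. Since nothing is resolved
globally, projectivity drops out.

\begin{theorem}\label{main}
Let $X$ be a scheme of finite type over a field and
$\ph:\calf^\bullet\to\call$ a global normal space
(Definition~\ref{gns}). Then $c(F_0)\cap s(C(\ph))$ is independent of
$\ph$, and equals Fulton's canonical class whenever $X$ embeds into a
smooth scheme. Denote it by $c_F(X)$ in all cases. If $\ph$ is free of
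rank $d$, then
\[
  [X,\ph]\ =\ \big\{c(F_0-F_1)^{-1}\cap c_F(X)\big\}_d\,.
\]
\end{theorem}

\noindent
The first assertion settles the two questions left open in
\cite[Rem.~4.5]{si}.

Several ingredients have precedents. Taking the direct sum imitates
Schanuel's lemma, and also Fulton's use of $M\times M'$ to compare two
embeddings \cite[Ex.~4.2.6]{fu}. In the language of stacks it
corresponds to the fiber product of two presentations of a cone stack
\cite[\S1]{bf}. Taking preimages of invariant cones is Siebert's
``going up'' \cite[\S2.1]{si}. Behrend \cite[Prop.~2.2]{be2} glues
preimages under local lifts to obtain a new cone from the one already
constructed in \cite{bf}. Our point is that, applied to morphisms
$\calv\to\call$, these devices suffice on their own. No result of
\cite{si} or \cite{bf} is used in the proof of Theorem~\ref{main}.

As in \cite{si} we work with schemes of finite type over an arbitrary
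field $k$. We treat the connected components of $X$ separately, so
ranks are constant. The introduction of \cite{si} also states a
variant for stacks of stable maps. Section~\ref{stacks}, on which
nothing else depends, supplies the changes needed for it.


\section{Cones}

\subsection{Linear spaces and Segre classes}
The \emph{linear space} of a coherent sheaf $\caln$ on $X$ is
$N=\Spec\Sym\caln$. Script and roman letters will always correspond in
this way. Homomorphisms of sheaves give \emph{linear maps} in the
opposite direction, and epimorphisms give closed embeddings. The image
of a linear map means the linear space of the image sheaf. We write
$\oplus$ for the fiber product over $X$.

A \emph{cone} $C\subset N$ is a closed subscheme defined by homogeneous
equations of positive degree. Preimages are scheme-theoretic. Given a
linear map $D:V\to N$, we call $C$ a \emph{$V$-cone} if $y\in C$
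implies $y+Dx\in C$ for all $x\in V$, where points take values in
arbitrary $X$-schemes. The converse implication follows by using $-x$.

The \emph{Segre class} of $C$ is
$s(C)=\sum_i\pi_*(\xi^i\cap[\pr(C\oplus1)])$, where $\pi$ is the
projection to $X$ and $\xi=c_1(\calo(1))$ \cite[\S4.1]{fu}. We need
the same three textbook facts as the earlier proofs.
\begin{enumerate}
\item[(F1)] Let $0\to\caln\to\caln''\to\cale\to0$ be exact with $\cale$
  locally free. Let $C\subset N$ be a pure-dimensional cone and
  $C''\subset N''$ its preimage, so that locally $C''=C\oplus E$. Then
  $s(C)=c(E)\cap s(C'')$ \cite[Ex.~4.1.6]{fu}.
\item[(F2)] If $C$ is a cone of pure dimension $n$ in a vector bundle
  $E$ of rank $e$, its intersection with the zero section is
  $0^![C]=\{c(E)\cap s(C)\}_{n-e}$ \cite[Ex.~4.1.8]{fu}. The braces
  select the component of the indicated dimension.
\item[(F3)] A normal cone in a scheme of pure dimension $n$ has pure
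  dimension $n$ \cite[B.6.6]{fu}.
\end{enumerate}

\subsection{Normal cones}\label{normal}
We work in the derived category of $\calo_X$-modules. A complex
$\calf^\bullet=[\calf^{-1}\to\calf^0]$ has a distinguished triangle
\begin{equation}\label{stupid}
  \calf^{-1}\xrightarrow{\ \partial_F\ }\calf^0\longrightarrow
  \calf^\bullet\xrightarrow{\ \delta\ }\calf^{-1}[1]\,,
\end{equation}
which is natural for chain maps.

Let $\call=\tau_{\ge-1}\call_X^\bullet$ be the truncated cotangent
complex. We use only the following properties \cite[III.1.2]{il}. Let
$U\subset X$ be open and $U\hookrightarrow M$ a closed embedding with
ideal $\cali$. There is a morphism
$\kappa_M:\call|_U\to\cali/\cali^2[1]$, natural for maps of ambient
schemes that restrict to the identity of $U$. If $M$ is smooth, there
is a canonical isomorphism
\[
  \call|_U\ \cong\ [\,\cali/\cali^2\xrightarrow{\ \mathrm d\ }\Omega_M|_U\,]
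\]
under which $\kappa_M$ becomes $\delta$. We write
$T_M|_U\to N_{U|M}$ for the linear map given by $\mathrm d$, and
$C_{U|M}=\Spec\bigoplus_n\cali^n/\cali^{n+1}\subset N_{U|M}$ for the
normal cone.

Part (a) of the following lemma is well known \cite[Lemma~3.2]{bf}.
One argument gives both parts.

\begin{lemma}\label{lifting}
Let $U$ be a closed subscheme of two smooth affine schemes $M$, $M'$,
with ideals $\cali$, $\cali'$.
\begin{enumerate}
\item[(a)] $C_{U|M}$ is a $T_M|_U$-cone.
\item[(b)] There is a homomorphism $u:\cali/\cali^2\to\cali'/\cali'^2$
  with $u[1]\kappa_M=\kappa_{M'}$ whose linear map sends $C_{U|M'}$
  into $C_{U|M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=\Spec R$ and $U=\Spec A$ with $A=R/I$. Suppose also $A=B/J$,
and let $\rho:R\to B/J^2$ be a homomorphism of $k$-algebras over $A$.
As $R$ is smooth, $\rho$ lifts step by step to compatible
homomorphisms $R\to B/J^n$. They carry $I$ into $J/J^n$. Hence the map
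$I/I^2\to J/J^2$ induced by $\rho$ extends to a homomorphism of graded
$A$-algebras $\gr_IR\to\gr_JB$.

For (a) take $B=\Sym_R\Omega_R$, $J=I\oplus B_{>0}$ and
$\rho(r)=r+\mathrm dr$. Locally $B$ is a polynomial ring $R[\mathbf y]$,
with $J=(I,\mathbf y)$ and $\gr_JB=(\gr_IR)[\mathbf y]$. So we obtain a
morphism $C_{U|M}\oplus T_M|_U\to C_{U|M}$. In degree one it is given
by $f\mapsto(f,\mathrm df)$, so it is the restriction of the action
of $T_M|_U$ on $N_{U|M}$.

For (b) take $\Spec B=M'$. Some $\rho$ exists because $R$ is smooth,
and we let $u$ be the induced map. Naturality of $\kappa$ for $\rho$
and for $B\to B/J^2$ gives $u[1]\kappa_M=\kappa_{M'}$.
\end{proof}


\section{Presentations and their cones}

\subsection{Transition maps}
\begin{defi}
A \emph{presentation} over an open set $U\subset X$ is a distinguished
triangle
\[
  P:\qquad \caln\xrightarrow{\ \partial\ }\calv\xrightarrow{\ a\ }
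  \call|_U\xrightarrow{\ \kappa\ }\caln[1]
\]
with $\caln$ a coherent sheaf and $\calv$ locally free of finite rank.
We write $D:V\to N$ for the linear map of $\partial$. Let $P'$ be a
second presentation over $U$. A homomorphism $u:\caln\to\caln'$ with
$u[1]\kappa=\kappa'$ is called a \emph{transition map}, and so is its
linear map $t:N'\to N$.
\end{defi}

A closed embedding of $U$ into a smooth $M$ gives a presentation $P_M$
with $V=T_M|_U$, $N=N_{U|M}$ and $\kappa=\kappa_M$. More generally,
every $a:\calv\to\call|_U$ that is onto in $H^0$ extends to a
presentation. Indeed, its mapping cone has a single cohomology sheaf
$\caln$, in degree $-1$, and this is coherent by the exact sequence
\begin{equation}\label{four}
  0\longrightarrow H^{-1}(\call|_U)\longrightarrow\caln\longrightarrow
  \calv\longrightarrow H^0(\call|_U)\longrightarrow0\,.
\end{equation}

Identities and compositions of transition maps are transition maps.
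By the axiom (TR3) of triangulated categories, a transition map $u$
extends to a morphism of triangles $(u,v,\Id):P\to P'$. So does any
$v:\calv\to\calv'$ with $a'v=a$.

\begin{lemma}\label{transition}
Let $P$, $P'$ be presentations over $U$.
\begin{enumerate}
\item[(a)] If $U$ is affine, there is a transition map $t:N'\to N$.
\item[(b)] Any two transition maps $N'\to N$ differ by $Dh$ for some
  linear map $h:N'\to V$.
\item[(c)] The preimage of a $V$-cone in $N$ under a transition map
  $t:N'\to N$ is a $V'$-cone, and it does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The composition $\kappa'a$ lies in
$\Ext^1(\calv,\caln')=H^1(U,\calv^\vee\otimes\caln')=0$. So $a=a'v$
for some $v$.

(b) If $(u_1-u_2)[1]\kappa=0$, then $u_1-u_2$ factors through
$\partial$.

(c) Since $\partial'u=v\partial$, the map $tD'$ factors through $D$.
This gives invariance under $V'$. Independence of $t$ follows from (b).
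\end{proof}

\subsection{The cone of a presentation}
\begin{prop}\label{cone}
One can attach to every presentation $P$ a $V$-cone $C(P)\subset N$,
compatibly with restriction to open sets, in such a way that
\[
  C(P_M)=C_{U|M}\qquad\text{and}\qquad C(P')=t^{-1}(C(P))
\]
for all closed embeddings into smooth schemes $M$ and all transition
maps $t:N'\to N$.
\end{prop}

\begin{proof}
Over an affine open set $U$, choose a closed embedding into a smooth
affine $M$ and a transition map $N\to N_{U|M}$. Let $C(P)|_U$ be the
preimage of $C_{U|M}$. By Lemmas~\ref{lifting}(a) and
\ref{transition}(c) this is a $V$-cone, independent of the transition
map.

Given a second embedding into $M'$, Lemma~\ref{lifting}(b) provides
transition maps $e:N_{U|M'}\to N_{U|M}$ and $e':N_{U|M}\to N_{U|M'}$
with
\[
  C_{U|M'}\ \subset\ e^{-1}(C_{U|M})\ \subset\
  (e'e)^{-1}(C_{U|M'})\ =\ C_{U|M'}\,.
\]
The equality holds because $e'e$ and the identity are both transition
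maps. Thus $C_{U|M'}=e^{-1}(C_{U|M})$, and composing with $e$ shows
that $M'$ and $M$ define the same cone in $N$. Hence the local cones
glue. The two stated properties are local, and locally they hold by
construction.
\end{proof}

\subsection{Direct sums}
\begin{prop}\label{sum}
The cone $C(P)$ has pure dimension $\rk V$. For any two presentations
$P$, $P'$ over $X$,
\[
  c(V)\cap s(C(P))\ =\ c(V')\cap s(C(P'))\,.
\]
\end{prop}

\begin{proof}
Let $P$, $P'$ be presentations over the same open set. Extend
$(a,a'):\calv\oplus\calv'\to\call$ to a presentation $P''$, and the
inclusion $v:\calv\to\calv\oplus\calv'$ to a morphism
$(u,v,\Id):P\to P''$. The induced map between the sequences
\eqref{four} is the identity at both ends. By the snake lemma $u$ and
$v$ therefore have the same kernel and cokernel, that is,
\[
  0\longrightarrow\caln\xrightarrow{\ u\ }\caln''\longrightarrow\calv'
  \longrightarrow0
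\]
is exact. By Proposition~\ref{cone}, $C(P'')$ is the preimage of
$C(P)$. The same holds with $P$ and $P'$ exchanged.

In particular $C(P)\oplus V'$ and $C(P')\oplus V$ are locally
isomorphic. Over an affine open set we may take $P'=P_M$ with
$M=\Aff^n$. Then (F3) shows that $C(P)$ has pure dimension $\rk V$.

For presentations over $X$, (F1) gives
\[
  c(V)\cap s(C(P))\ =\ c(V)c(V')\cap s(C(P''))\ =\
  c(V')\cap s(C(P'))\,.\qedhere
\]
\end{proof}


\section{The cone of a global normal space}

\begin{defi}[{\cite[Def.~3.1 and \S4.1]{si}}]\label{gns}
Let $\calf^\bullet=[\calf^{-1}\to\calf^0]$ be a complex of coherent
sheaves with $\calf^0$ locally free. A morphism
$\ph:\calf^\bullet\to\call$ is a \emph{global normal space} if
$H^0(\ph)$ is bijective and $H^{-1}(\ph)$ is surjective. It is
\emph{free of rank $d$} if moreover $\calf^{-1}$ is locally free and
$\rk F_0-\rk F_1=d$.
\end{defi}

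We recall the local prescription for the cone of $\ph$. Let
$U\subset X$ be affine and open, with a closed embedding into a smooth
$M$. Then $\ph|_U$ is represented by a chain map
$\calf^\bullet|_U\to[\cali/\cali^2\to\Omega_M|_U]$. Indeed, replacing
$\calf^{-1}$ by a free resolution turns $\calf^\bullet|_U$ into a
complex of projective modules, and a chain map from the latter to a
complex in degrees $-1,0$ factors through $\calf^\bullet|_U$.

Let $\psi:\calf^{-1}|_U\to\cali/\cali^2$ be the component in degree
$-1$ of such a chain map. With $\Psi$ and $D_F$ the linear maps of
$\psi$ and $\partial_F$, define over $U$
\[
  q:F_0\oplus N_{U|M}\longrightarrow F_1\,,\qquad
  q(x,y)=D_Fx+\Psi y\,.
\]
The prescription of \cite[Def.~2.6 and formula~(2)]{si} reads
\begin{equation}\label{local}
  C(\ph)|_U\subset\img q\,,\qquad
  q^{-1}(C(\ph))=F_0\oplus C_{U|M}\,.
\end{equation}
This is also the local form of the cone of \cite{bf}.

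\begin{theorem}\label{gnc}
For every global normal space $\ph$ there is a unique cone
$C(\ph)\subset F_1$ satisfying \eqref{local} for all choices of $U$,
$M$ and $\psi$. It is an $F_0$-cone of pure dimension $\rk F_0$, and
it is isomorphic as a cone to $C(P)$ for a presentation $P$ over $X$
with $V=F_0$.
\end{theorem}

\begin{proof}
The composition $\calf^0\to\calf^\bullet\to\call$ is onto in $H^0$.
Extend it to a presentation $P$. By (TR3) there is a morphism
$(p,\Id,\ph)$ from the triangle \eqref{stupid} to $P$. Thus
$p:\calf^{-1}\to\caln$ satisfies
\[
  \partial p=\partial_F\,,\qquad p[1]\delta=\kappa\ph\,.
\]
The four lemma for the cohomology sequences shows that $p$ is
surjective. So it defines a closed embedding $j:N\to F_1$ with
$jD=D_F$, and we put
\[
  C(\ph):=j(C(P))\,.
\]
By Propositions~\ref{cone} and \ref{sum} this is an $F_0$-cone of pure
dimension $\rk F_0$.

To verify \eqref{local}, choose a transition map
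$w:\caln\to\cali/\cali^2$ over $U$. Then
$(wp)[1]\delta=\kappa_M\ph=\psi[1]\delta$. Hence
$\psi-wp=g\partial_F=g\partial p$ for some $g:\calf^0\to\cali/\cali^2$.
As $\partial[1]\kappa=0$, the sum $w+g\partial$ is again a transition
map, so we may assume $\psi=wp$. With $t:N_{U|M}\to N$ the linear map
of $w$, this means
\[
  q=jr\,,\qquad\text{where}\quad r(x,y)=Dx+ty\,.
\]
Since $C(P)$ is an $F_0$-cone,
\[
  q^{-1}(C(\ph))\ =\ r^{-1}(C(P))\ =\ F_0\oplus t^{-1}(C(P))
  \ =\ F_0\oplus C_{U|M}\,.
\]

Finally, choose a transition map $t':N\to N_{U|M}$. By
Lemma~\ref{transition}(b) we have $\Id_N=Dh+tt'$ for some $h$, so
$(h,t')$ is a linear section of $r$. It follows that $\img q=j(N)$,
which contains $C(\ph)|_U$. It also follows that a closed subscheme of
$\img q$ is determined by its preimage under $q$, which proves
uniqueness.
\end{proof}


\section{Fulton's canonical class and the virtual fundamental class}

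\subsection{The formula}
\begin{defi}
If there is a presentation $P$ over all of $X$, put
\[
  c_F(X):=c(V)\cap s(C(P))\ \in\ A_*(X)\,.
\]
\end{defi}

By Proposition~\ref{sum} the choice of $P$ does not matter. If $X$ is a
closed subscheme of a smooth $M$, for instance if $X$ is projective,
the choice $P=P_M$ gives $c(T_M|_X)\cap s(C_{X|M})$. This is Fulton's
definition of his canonical class \cite[Ex.~4.2.6]{fu}.

For $\ph$ free of rank $d$, the \emph{virtual fundamental class} is
$[X,\ph]:=0^![C(\ph)]\in A_d(X)$.

\begin{theorem}\label{formula}
Every global normal space $\ph$ for $X$ satisfies
$c(F_0)\cap s(C(\ph))=c_F(X)$. If $\ph$ is free of rank $d$, then
\[
  [X,\ph]\ =\ \big\{c(F_0-F_1)^{-1}\cap c_F(X)\big\}_d\,.
\]
\end{theorem}

\begin{proof}
For the first statement, compute $c_F(X)$ with the presentation of
Theorem~\ref{gnc}. Then (F2) gives
\[
  [X,\ph]\ =\ \big\{c(F_1)\cap s(C(\ph))\big\}_d\ =\
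  \big\{c(F_1)c(F_0)^{-1}\cap c_F(X)\big\}_d\,.\qedhere
\]
\end{proof}

\noindent
This completes the proof of Theorem~\ref{main}.

\begin{rem}
The obstacle noted in \cite[Rem.~4.5]{si} is to link two global normal
spaces by a globally defined complex whose term of degree zero is
locally free. The complex $[\caln''\to\calv\oplus\calv']$ in
Proposition~\ref{sum} does this, using no vector bundles besides the
two given ones.
\end{rem}

\subsection{Stable maps}\label{stacks}
Let $X$ be a separated Deligne--Mumford stack of finite type over $k$,
with a morphism to a smooth Artin stack $Y$ of pure dimension $m$. Use
the \'etale topology, rational Chow groups, and
$\call=\tau_{\ge-1}\call^\bullet_{X/Y}$ as in \cite[\S7]{bf}. Take the
ambient spaces $M$ to be Deligne--Mumford stacks smooth over $Y$, and
replace $T_M$ by $T_{M/Y}$. The arguments with triangles and preimages
are unchanged. Three points need checking.

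\smallskip
1)\ \emph{Local embeddings.} \'Etale locally $X\to Y$ lifts to a smooth
affine chart $Y_0$ of $Y$, and then $X$ embeds into $Y_0\times\Aff^n$.
Embeddings can be localized, since an \'etale map to a closed subscheme
of $M$ is locally the restriction of an \'etale map to $M$. The local
cones glue by \'etale descent of ideal sheaves. As
$\dim M=m+\rk T_{M/Y}$, the cone $C(P)$ now has pure dimension
$m+\rk V$.

\smallskip
2)\ \emph{Lemma~\ref{lifting}.} Part (a) holds because $M$ is smooth
over $k$ and $T_{M/Y}$ acts through $T_M$. In part (b), smoothness of
$M\to Y$ allows us to choose $\rho$ over $Y$.

\smallskip
3)\ \emph{The facts (F1) and (F2).} Both follow from the formal
properties of Chern classes and projective bundles, which hold for
stacks \cite{vi,kr}. For (F1), let $W$ be the preimage in $C''\oplus1$
of the tautological line over $\pr(C\oplus1)$. It is a vector bundle
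with $c(W)=c(E)(1-\xi)$. The map $\pr(W)\to\pr(C''\oplus1)$ is
projective and respects $\calo(1)$, and it identifies a dense open part
of $\pr(W)$ with $C''$. Hence
\[
  s(C'')=\pi_*\big(c(W)^{-1}\cap[\pr(C\oplus1)]\big)=c(E)^{-1}\cap s(C)\,.
\]
For (F2), put $Q=(E\oplus1)/\calo(-1)$. Then
$0^![C]=\pi_*(c_e(Q)\cap[\pr(C\oplus1)])$ as in \cite[Prop.~3.3]{fu},
and $c(Q)=c(E)(1-\xi)^{-1}$.

\smallskip
Thus Theorem~\ref{formula} holds with $d=m+\rk F_0-\rk F_1$ and with a
relative class $c_F(X/Y)$. This class equals
$c(T_{M/Y}|_X)\cap s(C_{X|M})$ for any closed embedding of $X$ into an
$M$ smooth over $Y$.

In characteristic zero, let $X$ be the stack of $n$-pointed stable maps
of genus $g$ and class $\beta$ to a smooth projective variety
$Z\subset\pr^\ell$, and let $Y=\mathfrak M_{g,n}$ be the stack of
prestable curves. The Gromov--Witten virtual class is defined in
\cite{be1} by a free global normal space relative to $Y$, for which
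$F_0-F_1$ is the index bundle $R\pi_*f^*T_Z$ of the universal map $f$.
So it equals
\[
  \big\{c(R\pi_*f^*T_Z)^{-1}\cap c_F(X/\mathfrak M_{g,n})\big\}_d\,,
  \qquad d=c_1(Z)\cdot\beta+(1-g)(\dim Z-3)+n\,.
\]
For $g=0$ the stack of stable maps to $\pr^\ell$ serves as $M$. This is
the formula in the introduction of \cite{si}, where the summand $n$ is
omitted from the expected dimension.


\begin{thebibliography}{BCM}

\bibitem[BCM]{bcm} L.~Battistella, F.~Carocci, C.~Manolache:
\emph{Virtual classes for the working mathematician},
SIGMA \textbf{16} (2020), 026.

\bibitem[Be1]{be1} K.~Behrend:
\emph{Gromov--Witten invariants in algebraic geometry},
Invent.\ Math.\ \textbf{127} (1997), 601--617.

\bibitem[Be2]{be2} K.~Behrend:
\emph{Donaldson--Thomas type invariants via microlocal geometry},
Ann.\ of Math.\ \textbf{170} (2009), 1307--1338.

\bibitem[BF]{bf} K.~Behrend, B.~Fantechi:
\emph{The intrinsic normal cone},
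Invent.\ Math.\ \textbf{128} (1997), 45--88.

\bibitem[Fu]{fu} W.~Fulton: \emph{Intersection theory}, Springer 1984.

\bibitem[Il]{il} L.~Illusie:
\emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math.\ \textbf{239}, Springer 1971.

\bibitem[Kr]{kr} A.~Kresch:
\emph{Cycle groups for Artin stacks},
Invent.\ Math.\ \textbf{138} (1999), 495--536.

\bibitem[LT]{lt} J.~Li, G.~Tian:
\emph{Virtual moduli cycles and Gromov--Witten invariants of algebraic
varieties}, J.\ Amer.\ Math.\ Soc.\ \textbf{11} (1998), 119--174.

\bibitem[PT]{pt} R.~Pandharipande, R.~P.~Thomas:
\emph{The Katz--Klemm--Vafa conjecture for K3 surfaces},
arXiv:1404.6698.

\bibitem[Si]{si} B.~Siebert:
\emph{Virtual fundamental classes, global normal cones and Fulton's
canonical classes}, arXiv:math/0509076.

\bibitem[Th]{th} R.~P.~Thomas:
\emph{A K-theoretic Fulton class}, arXiv:1810.00079.

\bibitem[Vi]{vi} A.~Vistoli:
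\emph{Intersection theory on algebraic stacks and on their moduli
spaces}, Invent.\ Math.\ \textbf{97} (1989), 613--670.

\end{thebibliography}
\end{document}
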